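\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Ht}{\mathrm{Ht}}

\title[Inseparable dynamics on surfaces of general type]{Rational curves and inseparable dynamics on non-isotrivial surfaces of general type}
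\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every characteristic $p>0$ we construct a simply connected surface of general type which contains infinitely many rational curves, although it is neither uniruled nor dominated by a variety defined over a finite field. So the geometric conjecture of Lang is not restored by excluding these two sources of counterexamples. We also show that Kim's finiteness theorem for purely inseparable points on curves does not extend to such surfaces. The examples are Frobenius twists of Wehler's K3 surfaces. Their perfections have automorphisms of positive entropy, while every surface inseparably birational to them has geometric genus at least three. Finally, if all surfaces inseparably birational to a given one have positive Kodaira dimension, we prove that an automorphism of its perfection has normalized dynamical degree $1$ or at least $\sqrt p$. This bound is sharp.
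\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective surface of general type. Lang \cite{La} conjectured that $X$ contains only finitely many rational curves, and that its points over a finitely generated field are not Zariski dense. On a K3 surface, an infinite automorphism group can produce many rational curves and rational points. This cannot happen on $X$, whose automorphism group is finite. By Cantat \cite{Ca}, a projective surface with an automorphism of positive entropy is in fact rational or of Kodaira dimension zero. We study what remains of this picture in characteristic $p$.

\begin{notation}
The field $k$ is algebraically closed of characteristic $p>0$. The superscript $\perf$ denotes perfection. A $k$-variety is \emph{constantly dominated} if it is the target of a dominant rational map from the base change of a variety over $\bar\F_p$. A \emph{model} of a surface $X$ is a smooth projective surface $S$ with $k(S)^{\perf}\cong k(X)^{\perf}$ over $k$.
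\end{notation}

Taken literally, Lang's conjectures fail over $k$, because there are unirational surfaces of general type \cite{Sh}. The problem of finding correct statements is discussed by Abramovich and Voloch \cite{AV}. Non-uniruled surfaces can also contain infinitely many rational curves, for instance images of graphs of Frobenius in a quotient of $C\times C$. All the published examples of which we are aware are uniruled or constantly dominated. In dimension one, excluding constant curves is enough even for purely inseparable points. Namely, Kim \cite{Ki} proved that $C(K^{\perf})$ is finite for a non-isotrivial curve $C$ of genus at least two over a global function field $K$, and R\"ossler \cite{Ro} made this effective. One is led to the following forms of Lang's conjectures.

\begin{question}\label{question}
Let $X$ be a surface of general type which, over the algebraic closure, is neither uniruled nor constantly dominated. Does $X$ contain only finitely many rational curves? If $X$ is defined over a global function field $K$, is $X(K^{\perf})$ contained in a proper closed subset?
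\end{question}

Both answers are negative, for every $p$.

\begin{theorem}[Theorem \ref{rational curves}]
Over the algebraic closure of $\F_p(t)$ there is a simply connected minimal surface of general type which is neither uniruled nor constantly dominated and contains infinitely many rational curves.
\end{theorem}

\begin{theorem}[Theorem \ref{inseparable points}]
Over a finite extension $K$ of $\F_p(t)$ there is a smooth projective surface $X$ with ample canonical bundle such that $X_{\bar K}$ is neither uniruled nor constantly dominated and $X(K^{\perf})$ is Zariski dense.
\end{theorem}

These results come from inseparable maps. Separable dominant maps onto a variety of general type are still finite in number \cite{MDLM}, and the structure theory of endomorphisms in characteristic $p$ usually assumes separability (see \cite{Na} and \S7 of \cite{MZ}). There are two evident kinds of inseparable dynamics. One can transport a map from a rational model or a model of Kodaira dimension zero. One can also use partial Frobenius maps, whose dynamical degrees are powers of $p$. Our main construction is of neither kind. The normalized dynamical degree $\lambda$ is defined in \S\ref{preliminaries}.

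\begin{theorem}[Theorem \ref{main}]
Let $Q$ be a general form of bidegree $(2,2)$, and let
$$
X=\{x_0y_0^p+x_1y_1^p+x_2y_2^p=0,\ Q(x,y)=0\}\subset\PP^2\times\PP^2 .
$$
Then $X$ is smooth and simply connected, $K_X$ is ample, and every model of $X$ has geometric genus at least $p(p+1)/2$. The perfection of $X$ has an automorphism $g$ with no periodic curve and with
$$
\lambda(g)=\frac{\bigl(p+1+\sqrt{p^2+p+1}\bigr)^2}{p}.
$$
\end{theorem}

Thus Cantat's classification fails for perfections, even if one may change the model. What survives is a gap.

\begin{theorem}[Theorem \ref{gap}]
If every model of a smooth projective surface $X$ has positive Kodaira dimension, then every automorphism $g$ of $X^{\perf}$ has $\lambda(g)=1$ or $\lambda(g)\geq\sqrt p$.
\end{theorem}

With the exponent $p$ replaced by $1$, the equations above define the K3 surfaces of Wehler \cite{We}. These are double planes in two ways, and Silverman \cite{Si} studied the arithmetic of the two covering involutions. The threefold $\sum x_iy_i^p=0$ is one of the unseparated flag varieties of Haboush and Lauritzen \cite{HL}. The new observation is that twisting only one of Wehler's two equations makes the canonical class positive and yet preserves both involutions. They now act on two different surfaces with the same perfection.

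We state the limits of these results. Question \ref{question} is our formulation of the problem, not a conjecture quoted from the literature. The dense sets of points that we construct are defined over $K^{\perf}$, and we make no claim about $X(K)$. We prove that all models of our surfaces have positive Kodaira dimension, but we do not know whether all of them are of general type.

\section{Perfections of surfaces}\label{preliminaries}

Let $X$ be a smooth projective surface over $k$, and let $N^1(X)$ be its group of divisors modulo numerical equivalence. A finite universal homeomorphism induces an isomorphism of perfections, and $\Pic(X^{\perf})=\Pic(X)[1/p]$ (see \S3 of \cite{BS}).

Let $g\in\Aut_k(X^{\perf})$. For $n$ large, the composite of $g$ with the $n$-th relative Frobenius is a finite purely inseparable morphism $X\to X^{(p^n)}$. We define $\deg g$ as the degree of this morphism divided by $p^{2n}$. Then $g^*$ is an automorphism of $N^1(X)[1/p]$ which preserves the nef cone and multiplies the intersection form by $\deg g$.

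\begin{definition}
The \emph{normalized dynamical degree} $\lambda(g)$ is the spectral radius of the isometry $g^*/\sqrt{\deg g}$ of $N^1(X)_{\R}$.
\end{definition}

The map $g$ is a homeomorphism of $X$. If $C$ is an integral curve, then $g^*C$ is a positive rational multiple of $g^{-1}(C)$. The function fields of these two curves have the same perfection, so the curves have the same geometric genus.

\begin{lemma}\label{genus of models}
If Frobenius is bijective on $H^2(X,\sO_X)$, then $p_g(S)\geq p_g(X)$ for every model $S$ of $X$.
\end{lemma}

\begin{proof}
Replacing $S$ by a Frobenius twist does not change $p_g(S)$. So we may assume $k(X)^{p^n}\subset k(S)\subset k(X)$. After blowing up $S$ and then $X$, we obtain morphisms $X'\to S'\to X^{(p^n)}$. Their composite is the blow-down followed by the relative Frobenius, so it is bijective on $H^2(\sO)$. Hence $H^2(X^{(p^n)},\sO)$ injects into $H^2(S',\sO)$.
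\end{proof}

\begin{lemma}\label{involution}
Let $\pi:Y\to B$ be finite and locally free of degree two. There is an automorphism $\sigma$ of $Y$ over $B$ such that $\sigma^2=1$ and $M\otimes\sigma^*M\cong\pi^*\Nm(M)$ for every line bundle $M$ on $Y$.
\end{lemma}

\begin{proof}
The map $s\mapsto\mathrm{tr}(s)-s$ is an involution $\sigma$ of the algebra $\pi_*\sO_Y$, in every characteristic, and $s\,\sigma(s)=\Nm(s)$. Trivialize $M$ over the preimage of an open cover of $B$, and apply this identity to the transition functions.
\end{proof}

We shall also need the congruence formula for zeta functions.

\begin{theorem}[Katz \cite{Ka}]\label{Katz}
For a proper scheme $X$ over $\F_q$, with $q$-power Frobenius $F_q$, one has
$$
Z(X,T)\equiv\prod_i\det\bigl(1-TF_q\mid H^i(X,\sO_X)\bigr)^{(-1)^{i+1}}\pmod p .
$$
\end{theorem}

\section{Twisted Wehler surfaces}\label{construction}

Put $P=\PP^2\times\PP^2$, with coordinates $(x,y)$ and hyperplane classes $h_1,h_2$. Let $Z\subset P$ be defined by
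$$
l=x_0y_0^p+x_1y_1^p+x_2y_2^p=0 .
$$
The second projection makes $Z$ a $\PP^1$-bundle over $\PP^2$. Let $E$ be its fibre over the point $o=(0:0:1)$. We treat two linear systems together:
$$
W_0=H^0(P,\sO(2,2)),\qquad W_1=\{Q\in W_0:\ Q|_E=0\}.
$$
For $Q\in W_0$ put $X_Q=Z\cap\{Q=0\}$.

\begin{theorem}\label{main}
For $\epsilon\in\{0,1\}$ there is a dense open subset $U_\epsilon\subset W_\epsilon$, defined over $\F_p$, such that $X=X_Q$ has the following properties for every $Q\in U_\epsilon(k)$.
\begin{itemize}
\item[(i)] $X$ is a smooth, simply connected, minimal surface of general type. Its canonical class is $(p-1)h_2$, which is ample if $\epsilon=0$.
\item[(ii)] Frobenius is bijective on $H^2(X,\sO_X)$, and $X$ is not uniruled. Every model $S$ of $X$ has $p_g(S)\geq p(p+1)/2\geq3$.
\item[(iii)] There is $g\in\Aut_k(X^{\perf})$ of degree one with
$$
\lambda(g)+\lambda(g)^{-1}=4p+6+\frac{4-\epsilon}{p}.
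$$
\item[(iv)] If $\epsilon=0$, no curve on $X$ is periodic under $g$. If $\epsilon=1$, the curves $g^n(E)$, $n\in\Z$, are pairwise distinct.
\end{itemize}
\end{theorem}

Part (ii) is proved in \S\ref{Hasse}. For the other parts we introduce a second surface. Write $u^p=(u_0^p:u_1^p:u_2^p)$, and put
$$
Z'=\Bigl\{(u,y)\in P:\ \sum u_iy_i=0\Bigr\},\qquad Y_Q=Z'\cap\{Q(u^p,y)=0\}.
$$
The formula $(u,y)\mapsto(u^p,y)$ defines a morphism $Z'\to Z$. It is the fibrewise Frobenius of a $\PP^1$-bundle over the $y$-plane. By base change it gives a finite flat universal homeomorphism
$$
a:Y_Q\to X_Q
$$
of degree $p$. Let $\pi_1:Y_Q\to\PP^2$ be the projection to the $u$-plane, and $\pi_2:X_Q\to\PP^2$ the projection to the $y$-plane. Let $\Delta\subset W_\epsilon$ be the closed set of forms $Q$ such that $Q|_Z$ vanishes to order at least two at some point. Put $Z^\circ=Z$ if $\epsilon=0$, and $Z^\circ=Z\setminus E$ if $\epsilon=1$.

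\begin{lemma}\label{general position}
The following statements hold.
\begin{itemize}
\item[(a)] One has $\Delta=\Delta'$ if $\epsilon=0$, and $\Delta=\Delta'\cup\Delta''$ if $\epsilon=1$. Here $\Delta'$ is the closure of the set of forms singular at a point of $Z^\circ$, and $\Delta''$ is the set of forms singular at a point of $E$. Both are irreducible proper closed subsets of $W_\epsilon$.
\item[(b)] For general $Q\in W_\epsilon$, the map $\pi_1$ is finite and flat of degree two. The same holds for $\pi_2$, over $\PP^2$ if $\epsilon=0$ and over $\PP^2\setminus\{o\}$ if $\epsilon=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $W_\epsilon$ contains all products $A(x)B(y)$ of quadratic forms, where we require $B(o)=0$ if $\epsilon=1$.

(a) These products generate the $1$-jets of $\sO_Z(2,2)$ at each $z\in Z^\circ$. So being singular at $z$ imposes four independent linear conditions. The pairs $(z,Q)$ with $Q$ singular at $z$ thus form a vector bundle over the threefold $Z^\circ$, of total dimension $\dim W_\epsilon-1$. This proves the assertion on $\Delta'$. If $\epsilon=1$, the products generate the twisted conormal bundle of $E$ in $Z$. Being singular at a given point of the curve $E$ then imposes two independent conditions, and the same argument applies to $\Delta''$.

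(b) Each surface is a divisor of relative degree two in a $\PP^1$-bundle. It is therefore finite and flat of degree two away from the fibres which it contains. Containing the fibre over a point $y$ imposes three independent conditions, provided that $y\neq o$ when $\epsilon=1$. Since $y$ moves in a plane, the assertion on $\pi_2$ follows.

The surface $Y_Q$ contains the fibre over $u$ exactly when $Q(u^p,\cdot)$ vanishes on the line $\sum u_iy_i=0$. This imposes three conditions, unless $\epsilon=1$ and the line passes through $o$. In that case it imposes at least two conditions, and $u$ moves only in a line. So $Y_Q$ contains no fibre for general $Q$.
\end{proof}

Let $U_\epsilon$ be a dense open subset of $W_\epsilon\setminus\Delta$, defined over $\F_p$, on which (b) holds. It will be shrunk once more in \S\ref{Hasse}.

\begin{proof}[Proof of Theorem \ref{main} (i), (iii) and (iv)]
Write $X=X_Q$ and $Y=Y_Q$. The surface $X$ is a smooth ample divisor in the simply connected threefold $Z$. It is connected and simply connected by the Grothendieck--Lefschetz theorem. Adjunction gives
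$$
K_X=(-3h_1-3h_2)+(h_1+ph_2)+(2h_1+2h_2)=(p-1)h_2 .
$$
The class of $X$ in $P$ is $(h_1+ph_2)(2h_1+2h_2)$. Hence on $X$ we have
\begin{equation}\label{numbers}
h_1^2=2p,\qquad h_1\cdot h_2=2p+2,\qquad h_2^2=2 .
\end{equation}
So $K_X$ is nef and big, and it is ample when $\pi_2$ is finite. This proves (i).

Let $\sigma_1$ be the involution of $Y$ attached to $\pi_1$ by Lemma \ref{involution}. Through $a$ we regard it as an involution of $X^{\perf}$. Put $h=\pi_1^*\sO(1)$. Then $a^*h_1=ph$, so $h_1$ is ample, and $h^2=2$ on $Y$. For $v\in\Pic(X)$, Lemma \ref{involution} gives $a^*v+\sigma_1^*a^*v=dh$ for an integer $d$. Intersecting with $h$, we find $d=a^*v\cdot h=v\cdot h_1$. Thus
\begin{equation}\label{sigma1}
\sigma_1^*v=\frac{v\cdot h_1}{p}\,h_1-v\qquad\text{in }\Pic(X)[1/p].
\end{equation}

Let $\sigma_2$ be the involution attached to $\pi_2$. If $\epsilon=1$, it is at first defined on $X\setminus E$. It extends to $X$, because a birational self-map of a smooth projective surface with nef canonical class is an automorphism. The extension preserves $E$. In this case $E\cdot h_1=1$, $E\cdot h_2=0$, and $E^2=-2$ by adjunction. Put $w=h_1+\sigma_2^*h_1$. By Lemma \ref{involution}, $w$ is a multiple of $h_2$, plus a multiple of $E$ if $\epsilon=1$. Intersecting with $h_2$ and $E$, which are fixed by $\sigma_2^*$, we obtain
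$$
w=(2p+2)h_2-\epsilon E .
$$

Put $\beta=(4(p+1)^2-\epsilon)/p$, so that $\beta>4$. Then $h_1\cdot w=p\beta$ and $w^2=2p\beta$. The Gram determinant of $h_1,w$ is $p^2\beta(4-\beta)<0$. So these classes span a plane $\Lambda\subset\Pic(X)_{\Q}$ of signature $(1,1)$. By \eqref{sigma1} and the definition of $w$,
$$
\sigma_1^*h_1=h_1,\quad \sigma_1^*w=\beta h_1-w,\qquad
\sigma_2^*h_1=w-h_1,\quad\sigma_2^*w=w .
$$
Set $g=\sigma_1\sigma_2$. It has degree one, and $g^*=\sigma_2^*\sigma_1^*$ acts on $\Lambda$ by the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}-1&-\beta\\ 1&\beta-1\end{pmatrix}.
\end{equation}
This matrix has determinant $1$ and trace $\beta-2>2$. The orthogonal complement of $\Lambda$ in $N^1(X)_{\R}$ is negative definite by the Hodge index theorem, so the eigenvalues of $g^*$ on it have absolute value one. Hence $\lambda(g)+\lambda(g)^{-1}=\beta-2$, which is (iii).

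Suppose that an integral curve $C$ satisfies $g^n(C)=C$ for some $n\geq1$. Then $g^{n*}C=cC$ for a positive rational number $c$. The orthogonal projection of $C$ to $\Lambda$ is nonzero, since $C\cdot h_1>0$. It is an eigenvector of $g^{n*}$, so $c=\lambda(g)^{\pm n}$.

If $\epsilon=0$, then $\lambda(g)=(p+1+\sqrt{p^2+p+1})^2/p$. This number is irrational, because $p^2<p^2+p+1<(p+1)^2$. Its conjugate is $\lambda(g)^{-1}$, so all its nonzero powers are irrational too. This contradicts $c\in\Q$.

If $\epsilon=1$ and $C=E$, then $c=1$, because $g^*$ is an isometry and $E^2\neq0$. This contradicts $\lambda(g)>1$. Part (iv) follows.
\end{proof}

\begin{remark}
The automorphism $g$ gives morphisms between smooth surfaces. The formula $(x,y)\mapsto(x,y^p)$ defines a morphism $b:X\to Y^{(p)}$. The composite
$$
a^{(p)}\circ\sigma_1^{(p)}\circ b\circ\sigma_2:X\to X^{(p)}
$$
is $g$ followed by the relative Frobenius. If $Q$ is defined over $\F_{p^m}$, composing $m$ successive twists of this morphism gives a purely inseparable endomorphism of $X$. Its degree is $p^{2m}$, and its first dynamical degree is $(p\lambda(g))^m$.
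\end{remark}

\section{The Hasse invariant}\label{Hasse}

This section completes the proof of Theorem \ref{main} and shows that the surfaces $X_Q$ vary in a strong sense.

\begin{proposition}\label{variation}
For $\epsilon\in\{0,1\}$ there are a finite field $\F_q$ and a form $Q\in U_\epsilon(\F_q(t))$ such that $X_Q$ is not constantly dominated over the algebraic closure of $\F_q(t)$.
\end{proposition}

Both proofs use the action of Frobenius on coherent cohomology. Suppose that $Q|_Z\neq0$. The sheaf $\sO_Z$ has no higher cohomology, and $\sO_P(-2,-2)$ has no cohomology at all. So for $i=1,2$ the connecting maps give isomorphisms
$$
H^i(X_Q,\sO)\cong H^{i+1}(Z,\sO(-2,-2))\cong H^{i+2}(P,\sO(-3,-p-2)).
$$
For $i=1$ this group is zero. For $i=2$ it has the basis of \v{C}ech classes
$$
e_m=(x_0x_1x_2)^{-1}y_0^{-m_0}y_1^{-m_1}y_2^{-m_2},\qquad m_i\geq1,\quad \sum m_i=p+2 .
$$
Its dimension is $p(p+1)/2$. Under these isomorphisms Frobenius becomes $\alpha\mapsto(lQ)^{p-1}\alpha^p$. Let $H(Q)$ be the determinant of this operator in the basis $e_m$. It is a homogeneous polynomial of positive degree in the coefficients of $Q$.

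\begin{lemma}\label{special member}
Let $Q_0=(x_0y_0-x_1y_1)(x_1y_1-x_2y_2)$. Then $Q_0\in W_1$ and $H(Q_0)\neq0$. Moreover $Q_0$ lies in each of the sets $\Delta'$ and $\Delta''$ of Lemma \ref{general position}.
\end{lemma}

\begin{proof}
Both factors of $Q_0$ vanish on $E=\{y=o,\ x_2=0\}$. Both also vanish on the fibre $\{y=(1:0:0),\ x_0=0\}$. So $Q_0|_Z$ is singular along these two fibres, and it only remains to compute $H(Q_0)$.

Let $G(y)$ be the coefficient of $(x_0x_1x_2)^{p-1}$ in $(lQ_0)^{p-1}$. The coefficient of $e_n$ in the Frobenius image of $e_m$ is the coefficient of $y^{pm-n}$ in $G$.

We use an identity of Glynn \cite{Gl}. If $L_0,L_1,L_2$ are linear forms in $x$ with coefficient matrix $M$, then the coefficient of $(x_0x_1x_2)^{p-1}$ in $(L_0L_1L_2)^{p-1}$ is $(\det M)^{p-1}$. Indeed, $\mathrm{GL}_3$ acts on the top degree part of $k[x]/(x_0^p,x_1^p,x_2^p)$ by a character, and diagonal matrices show that this character is $\det^{p-1}$. Hence
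$$
G=\det\begin{pmatrix}y_0^p&y_1^p&y_2^p\\ y_0&-y_1&0\\ 0&y_1&-y_2\end{pmatrix}^{p-1}
=(y_0y_1y_2)^{p-1}\bigl(y_0^{p-1}+y_1^{p-1}+y_2^{p-1}\bigr)^{p-1}.
$$

If $y^{pm-n}$ occurs in $G$, then each $pm_i-n_i$ is a positive multiple of $p-1$. In particular $m_i\equiv n_i\pmod{p-1}$. Suppose that $m\neq n$, and choose $i$ with $n_i>m_i$. As $1\leq m_i,n_i\leq p$, we get $m_i=1$ and $n_i=p$. Then $pm_i-n_i=0$, a contradiction. So the matrix of Frobenius is diagonal. Its diagonal entries are $(p-1)!/\prod_i(m_i-1)!$, and these are nonzero modulo $p$.
\end{proof}

By this lemma $H$ is not identically zero on $W_\epsilon$. We now shrink $U_\epsilon$ so that $H$ vanishes nowhere on it.

\begin{lemma}\label{nonordinary member}
There is $Q_1\in W_\epsilon(\bar\F_p)$ such that $X_{Q_1}$ is a smooth surface and $H(Q_1)=0$.
\end{lemma}

\begin{proof}
Let $T$ be an irreducible component of the hypersurface $\{H=0\}$ in $W_\epsilon$. If $T\subset\Delta$, then $T$ equals $\Delta'$ or $\Delta''$, since these are irreducible proper closed subsets. Then $Q_0\in T$, contrary to Lemma \ref{special member}. So we may take $Q_1\in T\setminus\Delta$.
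\end{proof}

Fix a prime $\ell\neq p$ and a place of $\bar\Q$ above $p$.

\begin{lemma}\label{unit roots}
Let $Q\in W_0(\F_q)$ be such that $X_Q$ is a smooth surface. The number of Frobenius eigenvalues on $H^2(X_{Q,\bar\F_p},\Q_\ell)$ which are $p$-adic units equals $p(p+1)/2$ if and only if $H(Q)\neq0$.
\end{lemma}

\begin{proof}
The surface is geometrically simply connected, so $b_1=b_3=0$. Its zeta function is therefore $1/((1-T)P_2(T)(1-q^2T))$, with $P_2\in\Z[T]$. Since $H^1(X_Q,\sO)=0$, Theorem \ref{Katz} gives
$$
P_2(T)\equiv\det\bigl(1-TF_q\mid H^2(X_Q,\sO)\bigr)\pmod p .
$$
The number of unit eigenvalues is the degree of the reduction of $P_2$ modulo $p$. It equals $\dim H^2(X_Q,\sO)$ exactly when Frobenius is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Frobenius is bijective because $H(Q)\neq0$. The bound on $p_g(S)$ follows from Lemma \ref{genus of models}.

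Suppose that $X$ is uniruled. As in \cite{Sh}, $H^2(X,\Q_\ell(1))$ is then spanned by divisor classes. Indeed, this holds for a blow-up of a ruled surface, and push-forward along a generically finite morphism is surjective. Spread out $X$ and these divisors over a finitely generated $\F_p$-algebra over which $X$ is smooth and $H(Q)$ is invertible. The second cohomology of a geometric closed fibre is again spanned by divisor classes. So none of its Frobenius eigenvalues is a $p$-adic unit, contrary to Lemma \ref{unit roots}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{variation}]
Choose $Q_1$ as in Lemma \ref{nonordinary member}, and $Q_2\in U_\epsilon(\bar\F_p)$. Both are defined over some $\F_q$. Put $Q=(1-t)Q_1+tQ_2$ and $K=\F_q(t)$. Then $Q\in U_\epsilon(K)$. The surface $X=X_Q$ is the generic fibre of a smooth projective family $f:\mathcal X\to B$, where $B$ is an open subset of the $t$-line containing $0$ and $1$.

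Suppose that $X_{\bar K}$ is constantly dominated. Cutting the dominating variety by general hyperplanes defined over $\bar\F_p$ and resolving singularities, we find a smooth projective surface $S$ over $\bar\F_p$ with a dominant rational map $S_{\bar K}\dashrightarrow X_{\bar K}$. It becomes a generically finite morphism after $r$ blow-ups of points. Pull-back gives an injection
$$
H^2(X_{\bar K},\Q_\ell)\hookrightarrow H^2(S,\Q_\ell)\oplus\Q_\ell(-1)^r,
$$
equivariant for an open subgroup of the absolute Galois group of $\bar\F_p(t)$. That subgroup acts trivially on the target. So $R^2f_*\Q_\ell$ has finite geometric monodromy.

Hence there is a connected finite \'etale cover $B'\to B$ on which this sheaf is pulled back from the field of constants of $B'$. There are then numbers $\alpha_i$ such that the Frobenius eigenvalues at any closed point of degree $d$ over that field are the $\alpha_i^d$. In particular the number of unit eigenvalues is the same at all closed points. By Lemma \ref{unit roots}, it takes different values over $t=0$ and over $t=1$. This is a contradiction.
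\end{proof}

\section{Applications}\label{applications}

We can now answer both parts of Question \ref{question}.

\begin{theorem}\label{rational curves}
Over the algebraic closure of $\F_p(t)$ there is a simply connected minimal surface of general type which is neither uniruled nor constantly dominated and contains infinitely many rational curves.
\end{theorem}

\begin{proof}
Take the surface of Proposition \ref{variation} for $\epsilon=1$. By Theorem \ref{main} it is simply connected, minimal, of general type and not uniruled, and the curves $g^n(E)$ are pairwise distinct. They have the same geometric genus as $E\cong\PP^1$.
\end{proof}

\begin{theorem}\label{inseparable points}
There are a finite extension $K$ of $\F_p(t)$ and a smooth projective surface $X$ over $K$ with ample canonical bundle such that $X_{\bar K}$ is neither uniruled nor constantly dominated and $X(K^{\perf})$ is Zariski dense in $X_{\bar K}$.
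\end{theorem}

\begin{proof}
Take the surface $X$ over $K=\F_q(t)$ of Proposition \ref{variation} for $\epsilon=0$. Only the density remains to be proved, and we may enlarge $K$. We follow the height argument of \cite{Si}.

Let $\Ht$ be a Weil height on $X(\bar K)$ for the ample class $h_1$. Put $\tau=\beta-2>2$. The Cayley--Hamilton theorem for \eqref{matrix} gives
$$
g^*h_1+(g^{-1})^*h_1=\tau h_1\qquad\text{in }\Pic(X)_{\Q}.
$$
On $\bar K$-points the map $a$ is bijective, and $g=a\sigma_1a^{-1}\sigma_2$. Functoriality of heights for the morphisms $a$, $\sigma_1$ and $\sigma_2$ therefore yields a constant $c$ with
$$
\Ht(gz)+\Ht(g^{-1}z)\geq\tau\,\Ht(z)-c\qquad\text{for all }z\in X(\bar K).
$$
Applying this to a point of maximal height in a finite orbit, we see that all periodic points have height at most $c/(\tau-2)$. Since $\Ht$ is unbounded on $X(\bar K)$, some point $z$ has an infinite orbit. Enlarge $K$ so that $z\in X(K)$.

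The morphisms $a,\sigma_1,\sigma_2$ are defined over $K$, and $a$ is bijective on $K^{\perf}$-points. So the orbit $\{g^nz\}_{n\in\Z}$ lies in $X(K^{\perf})$. If its closure were not $X_{\bar K}$, it would have dimension one, and $g$ would permute its finitely many one-dimensional components. This is excluded by Theorem \ref{main} (iv).
\end{proof}

\section{A gap for the dynamical degree}\label{section gap}

By Theorem \ref{main} (ii), all models of the surfaces $X_Q$ have positive Kodaira dimension. So this condition does not force $\lambda(g)=1$. It does keep $\lambda(g)$ from being slightly larger than $1$.

\begin{theorem}\label{gap}
Let $X$ be a smooth projective surface over $k$ all of whose models have positive Kodaira dimension. Then every $g\in\Aut_k(X^{\perf})$ has $\lambda(g)=1$ or $\lambda(g)\geq\sqrt p$.
\end{theorem}

\begin{remark}
The bound is attained. Let $C$ be an ordinary curve of genus at least two defined over $\F_p$, with Frobenius endomorphism $F$. By Lemma \ref{genus of models}, the surface $C\times C$ satisfies the hypothesis. The map $F\times\mathrm{id}$ has degree $p$ and spectral radius $p$, so $\lambda=\sqrt p$.
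\end{remark}

We prepare the proof with two lemmas. Call a subfield $L\subset k(X)^{\perf}$ a \emph{form} if it is finitely generated over $k$ and $L^{\perf}=k(X)^{\perf}$. Let $X_L$ be the normalization of $X^{(p^n)}$ in $L$, for $n$ large. It is a normal projective surface with perfection $X^{\perf}$. It is $\Q$-factorial, since every prime divisor on it is a rational multiple of the pull-back of its image in $X^{(p^n)}$. We may therefore regard its canonical class as an element $K_L\in N^1(X)_{\Q}$. Note that $K_{L^p}=pK_L$.

Let $\mathcal T$ be the following graph. Its vertices are the forms, up to the equivalence generated by $L\sim L^p$. Two vertices are joined if they have representatives with $L^p\subsetneq L'\subsetneq L$. Since $[L:L^p]=p^2$, a path without backtracking is represented by a chain
\begin{equation}\label{chain}
L_0\supset L_1\supset L_2\supset\cdots,\qquad [L_i:L_{i+1}]=p,\qquad L_{i+2}\neq L_i^p .
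\end{equation}

\begin{lemma}\label{tree}
The graph $\mathcal T$ is a tree.
\end{lemma}

\begin{proof}
It is connected, because a finite purely inseparable extension is a tower of extensions of degree $p$. In a chain \eqref{chain}, each map $\Omega_{L_{i+1}}\otimes L_0\to\Omega_{L_i}\otimes L_0$ has rank one. The composite of two consecutive maps is nonzero, since otherwise $L_{i+2}\subset L_i^p$, and equality would follow by comparing degrees. A composite of rank one maps is nonzero if all composites of two consecutive ones are nonzero. Hence $L_n\not\subset L_0^p$ for all $n$. So a nontrivial path without backtracking never returns to its starting point.
\end{proof}

\begin{lemma}\label{convexity}
For a chain \eqref{chain}, write $K_i=K_{L_i}$ and $c_i=(K_{i+1}-K_i)/(p-1)$. Then $c_{i+1}-pc_i$ is the class of an effective $\Q$-divisor.
\end{lemma}

\begin{proof}
The derivations of $L_i$ over $L_{i+1}$ define a saturated rank one subsheaf $\sF_i$ of the tangent sheaf of $X_{L_i}$. The canonical bundle formula for the quotient by $\sF_i$ (\cite{RS}, \cite{Ek}) states that
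$$
K_{i+1}=K_i-(p-1)c_1(\sF_i).
$$
It is a statement in codimension one, so it applies to normal surfaces. Thus $c_i=-c_1(\sF_i)$.

On $X_{L_{i+1}}$, let $\sG$ be the subsheaf defined in the same way by the subfield $L_i^p$. The formula gives $pK_i=K_{i+1}-(p-1)c_1(\sG)$, that is, $-c_1(\sG)=K_i-c_i$. Since $L_{i+2}\neq L_i^p$, the subsheaves $\sF_{i+1}$ and $\sG$ are generically independent. Their wedge product shows that
$$
-c_1(\sF_{i+1})-c_1(\sG)-K_{i+1}=c_{i+1}+K_i-c_i-K_{i+1}=c_{i+1}-pc_i
$$
is effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $u=g^*/\sqrt{\deg g}$ and $\lambda=\lambda(g)$, and assume $\lambda>1$. The automorphism $g$ acts on the tree $\mathcal T$. So either $g^2$ fixes a vertex, or $g$ translates a line by some length $m\geq1$ (Ch.~I, \S6.4 of \cite{Se}). We shall use that the absolute Frobenius acts on $N^1(X)_{\R}$ by the scalar $p$.

Suppose first that $g^2$ fixes the vertex of a form $L$. After composing with a suitable integer power of the absolute Frobenius, $g^2$ becomes an automorphism of the scheme $X_L$, semilinear over $k$. It lifts to the minimal resolution $S$ of $X_L$. The induced isometry of $N^1(S)_{\R}$ extends $u^2$. It fixes the positive part of the Zariski decomposition of $K_S$, which is a nonzero nef class because $\kappa(S)\geq1$. An isometry of a Lorentzian space which fixes a nonzero vector of the closed positive cone has spectral radius one. This contradicts $\lambda>1$.

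So $g$ translates a line. Represent the line by a chain $(L_i)_{i\in\Z}$ as in \eqref{chain}, oriented in the direction in which pull-back of functions by $g$ translates it. The composite $\varphi$ of $g$ with a suitable integer power of the absolute Frobenius satisfies $\varphi^*L_i=L_{i+m}$ for all $i$. It is a finite semilinear endomorphism of $X_{L_0}$ of degree $p^m$. On numerical classes we therefore have
$$
\varphi^*=p^{m/2}u,\qquad \varphi^*K_i=K_{i+m},\qquad \varphi^*c_i=c_{i+m}.
$$

By the Perron--Frobenius theorem for the nef cone, there is a nonzero nef class $N$ with $uN=\lambda N$. Put $\mu=p^{m/2}/\lambda$. Then $\varphi^*v\cdot N=\mu\,(v\cdot N)$ for every class $v$. Lemma \ref{convexity} gives
$$
\mu\,(c_i\cdot N)=c_{i+m}\cdot N\geq p^m\,(c_i\cdot N).
$$
As $\mu<p^m$, it follows that $c_i\cdot N\leq0$ for all $i$. Consequently
$$
(\mu-1)\,K_0\cdot N=(K_m-K_0)\cdot N=(p-1)\sum_{i=0}^{m-1}c_i\cdot N\leq0 .
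$$

Let $S$ be a resolution of $X_{L_0}$, and pull $N$ back to $S$. Then $K_0\cdot N=K_S\cdot N\geq0$. If this number is positive, then $\mu\leq1$, and so $\lambda\geq p^{m/2}\geq\sqrt p$.

If it is zero, then $N$ is orthogonal to the positive part of $K_S$, which is a nonzero rational nef class. By the Hodge index theorem, $N$ is proportional to that class. So $\varphi^*$ has a rational eigenvector with eigenvalue $p^{m/2}\lambda$. Since $\varphi^*$ is an automorphism of $N^1(X)[1/p]$, this eigenvalue is a positive unit of $\Z[1/p]$, that is, a power of $p$. Thus $\lambda$ is an integer power of $\sqrt p$, and again $\lambda\geq\sqrt p$.
\end{proof}

\end{document}
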